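\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{nonumtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Rado Systems of Complexity One]{Singly Exponential Bounds for Rado Systems of Complexity One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Rado numbers of partition regular linear systems of complexity one are singly exponential, in two regimes. For $n$ variables, bounded height and $r$ colors they are at most $\exp(n^{O(r)})$. For a fixed system they are at most $\exp(r^{O(1)})$, which removes one exponential from a bound of Sanders. In particular, if $N\geq\exp(k^{Cr})$, then every $r$-coloring of $[N]$ admits distinct $x_1,\dots,x_k$ for which all the $x_i$ and all the $x_i+x_j$ ($i<j$) have the same color. So Folkman's theorem for sums of at most two terms has singly exponential growth, whereas the full theorem is known to require at least two exponentials.
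\end{abstract}

\maketitle

\section{Introduction}

An integer matrix $M$ with $n$ columns is \emph{partition regular} if every finite coloring of the positive integers has a monochromatic solution to $Mz=0$. Rado \cite{rado} determined all such matrices. We state his columns condition in terms of $\ker M\subset\Q^n$, and write $[n]=\{1,\dots,n\}$.

\begin{nonumtheorem}[Rado]
The matrix $M$ is partition regular if and only if there are a partition of $[n]$ into nonempty sets $I_1,\dots,I_m$ and vectors $v^1,\dots,v^m\in\ker M$ such that
\begin{equation}\label{columns}
v^i_a=1\quad(a\in I_i),\qquad v^i_a=0\quad(a\in I_{i+1}\cup\dots\cup I_m).
\end{equation}
\end{nonumtheorem}

The quantitative problem is to decide how large $N$ must be before every $r$-coloring of $[N]$ contains a monochromatic solution. Unless the system is translation invariant, $N$ has to be at least exponential in $r$ (see Remark \ref{rem:lower}). For a single equation, Cwalina and Schoen \cite{cs} showed that $\exp(r^{4+o(1)})$ suffices, and Sanders \cite{sanders2} recently reduced this to $\exp(r^{2+o(1)})$. For general systems the gap is a full exponential. The following bound extends work of Chapman and Prendiville \cite{cp} on Brauer configurations.

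\begin{theorem}[Sanders \cite{sanders1}]\label{thm:sanders}
Let $M$ be partition regular and $r\geq2$. For some $N\leq\exp(\exp(r^{O_M(1)}))$, every $r$-coloring of $[N]$ contains a monochromatic solution to $Mz=0$.
\end{theorem}

Less is known when $r$ is fixed and the system grows. The classical example is the Folkman number $F(k,r)$, the least $N$ such that every $r$-coloring of $[N]$ has a color class containing all nonempty subset sums of some $k$ distinct integers. Taylor \cite{taylor} bounded it by a tower of height $O(kr)$. Improving on Erd\H{o}s and Spencer \cite{es}, Balogh, Eberhard, Narayanan, Treglown and Wagner \cite{bentw} proved that
\begin{equation}\label{folkman}
F(k,2)\geq2^{2^{k-1}/k}.
\end{equation}
Let $F_2(k,r)$ be defined in the same way, but with sums of one or two distinct terms only. We know of no published upper bound for $F_2(k,r)$, as a function of $k$, beyond those it inherits from $F(k,r)$. In the infinite setting, Hindman, Leader and Strauss \cite[Question 12]{hls} asked whether the theorem for sums of at most two terms has any proof that does not also give all finite sums.

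We treat both regimes for systems of \emph{complexity one}. This means that for every $a\in[n]$ there are $u^a,w^a\in\ker M$ with
\begin{equation}\label{complexity}
u^a_a=w^a_a=1,\qquad u^a_bw^a_b=0\quad(b\neq a).
\end{equation}
Equivalently, the coordinate forms on $\ker M$ have complexity at most one in the sense of Green and Tao \cite{gt}. Every single equation in at least three variables has this property, and so does the system defining $F_2(k,r)$.

To get bounds that are uniform in $M$, we say that $M$ has \emph{height at most $h$}, where $h\geq3$, if two conditions hold. First, each row of $M$ has $\ell^1$-norm at most $h$. Second, the vectors in \eqref{columns} and \eqref{complexity}, and a positive integer $D\leq h$, can be chosen so that $Dv^i,Du^a,Dw^a$ have integer entries of absolute value at most $h$. Let $R_M(r)$ be the least $N$ such that every $r$-coloring of $[N]$ contains a monochromatic solution to $Mz=0$ \emph{with distinct entries}. Throughout, $C$ and all unsubscripted implied constants are absolute.

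Our first result concerns the dependence on the size of the system.

\begin{theorem}\label{thm:size}
Let $M$ be a partition regular matrix of complexity one, with $n\geq2$ columns and height at most $h$. Then for every $r\geq2$,
\[ R_M(r)\leq\exp\big((n\log h)^{Cr}\big). \]
\end{theorem}

The second concerns the dependence on the number of colors.

\begin{theorem}\label{thm:colors}
Under the same hypotheses,
\[ R_M(r)\leq\exp\big((r\log h)^{Cn^2}\big). \]
\end{theorem}

Hence $\log R_M(r)$ lies between two positive powers of $r$, for large $r$, whenever such a system is not translation invariant. Theorem \ref{thm:size} likewise determines the order of magnitude of $\log\log F_2(k,r)$ for fixed $r$.

\begin{corollary}\label{cor:pairs}
For all $k,r\geq2$,
\[ 3^{(k-1)\lfloor r/2\rfloor}\leq F_2(k,r)\leq\exp(k^{Cr}). \]
\end{corollary}

By \eqref{folkman}, no argument that gives this bound can also give all finite sums. This answers a finite analogue of the question of Hindman, Leader and Strauss, although it says nothing about infinite sequences. Our results do not cover Brauer configurations or the full Folkman system for $k\geq3$, which have higher complexity. We have also not determined the correct exponents; for one equation, the exponent in \cite{sanders2} is better than ours.

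There are related density theorems. Shao \cite{shao} used Bohr sets to find $k$ points together with all their midpoints in any set of logarithmic density. Much stronger bounds were obtained by Filmus, Hatami, Hosseini and Kelman \cite{fhhk} and by Beker \cite{beker}, using the method of Kelley and Meka \cite{km}. These results rely on translation invariance. The pattern in Corollary \ref{cor:pairs} is absent from the odd numbers, and a coloring can force $x_1,\dots,x_k$ to lie at $k$ different scales.

Theorem \ref{thm:colors} is proved by running a density increment for each color, as in Shkredov \cite{shkredov} and \cite{cp,sanders1}. We assign one scale to each block $I_i$, as Sanders does, but work with Bohr sets in place of progressions. An increment at one scale destroys the work done at all finer scales, so the number of steps is exponential in $m$. This is too costly for Theorem \ref{thm:size}, where we eliminate the colors one at a time instead. Suppose that inside every Bohr set we can find a translate of a smaller one that almost avoids the first $s-1$ colors. We nest $m$ such translates and try to place a solution of color $s$ in them. If this fails, we obtain a translate that almost avoids the first $s$ colors. The recursion then has depth $O(r)$ and not $m$. This is reminiscent of the dichotomy between embedding a graph and finding a sparse subset, used in graph Ramsey theory by Graham, R\"odl and Ruci\'nski \cite{grr}. The densities involved are exponentially small, and the Kelley--Meka method lets us reach them at polynomial cost.

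Section \ref{sec:bohr} fixes notation for Bohr sets and states the almost-periodicity theorem that we need. Section \ref{sec:sparse} shows that a set which is sparse on a sumset is sparse on a translate of a Bohr set. In Section \ref{sec:dich} we prove two dichotomies for sets without solutions, and in Section \ref{sec:iter} we iterate them to obtain Theorems \ref{thm:size} and \ref{thm:colors}. Corollary \ref{cor:pairs} is deduced in Section \ref{sec:cor}.

\section{Bohr Sets: Notation and Almost-Periodicity}\label{sec:bohr}

We work in $G=\Z/p\Z$ with $p$ prime. We write $f*g(x)=\sum_yf(y)g(x-y)$ and $\mu_X=1_X/|X|$, and put $\nu(W)=\sum_{x\in W}\nu(x)$ for a measure $\nu$. The \emph{density} of $W$ on $X$ is $\mu_X(W)$. The $j$-fold sumset of $X$ is denoted by $jX$, and the set $\{cx:x\in X\}$ by $c\cdot X$. The standard facts below can be found in \cite[Section 4]{ss}; regularity was introduced by Bourgain \cite{bourgain}.

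\begin{definition}[Bohr sets]
For a nonempty set $\Gamma$ of characters of $G$ and $\rho>0$, the Bohr set of \emph{rank} $d=|\Gamma|$ and \emph{radius} $\rho$ is
\[ B=B(\Gamma,\rho)=\{x\in G:|\chi(x)-1|\leq\rho\text{ for all }\chi\in\Gamma\}. \]
We put $B_\delta=B(\Gamma,\delta\rho)$, and write $B(\Gamma',\rho')\leq B$ if $\Gamma'\supset\Gamma$ and $\rho'\leq\rho$. The set $B$ is \emph{regular} if $\big||B_{1+\delta}|-|B|\big|\leq12d|\delta||B|$ whenever $|\delta|\leq1/(12d)$.
\end{definition}

\begin{lemma}[Size and regularity]\label{lem:bohr}
A Bohr set $B$ of rank $d$ and radius $\rho\leq2$ has $|B|\geq(\rho/2\pi)^dp$. Moreover $B_\delta$ is regular for some $\delta\in[1/2,1]$.
\end{lemma}

If $B$ is regular of rank $d$ and $0<\kappa\leq1$, we let $B[\kappa]$ be a regular dilate $B_\delta$ with $\kappa/(200d)\leq\delta\leq\kappa/(100d)$. We abbreviate $B[1]$ to $B^-$. Regularity gives
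\begin{equation}\label{reg}
|B+8B[\kappa]|\leq(1+\kappa)|B|,\qquad |B\setminus(x+B)|\leq\kappa|B|\quad(x\in8B[\kappa]).
\end{equation}

\begin{lemma}[Localization]\label{lem:local}
Let $B$ be regular, let $X\subset B$ have density $\alpha$, and let $S\subset B^-$ be nonempty. Then $X$ has density at least $\alpha/2$ on some translate of $S$.
\end{lemma}

\begin{proof}
We have $\sum_{t\in B-S}\mu_{t+S}(X)=|X|$ and $|B-S|\leq2|B|$.
\end{proof}

It is convenient to record losses in rank and radius with one parameter.

\begin{definition}[Cost]
Let $B,B'$ have ranks $d,d'$ and radii $\rho,\rho'$. We say that $B'$ is \emph{within cost $Q$} of $B$ if $d'\leq d+Q$ and $\rho'\geq(2d+2Q)^{-Q}\rho$.
\end{definition}

Costs add: if $B'$ is within cost $Q$ of $B$ and $B''$ is within cost $Q'$ of $B'$, then $B''$ is within cost $Q+Q'$ of $B$. Also $B[\kappa]$ is within cost $O(\log(2/\kappa))$ of $B$, whatever the rank of $B$.

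We use the following form of Croot--Sisask almost-periodicity \cite{croot}. It is a special case of a theorem of Schoen and Sisask \cite[Theorem 5.4]{ss}.

\begin{theorem}[Schoen--Sisask]\label{thm:ss}
Let $0<\epsilon<1$ and let $S$ be a regular Bohr set of rank $d$ and radius $\rho$. Let $X,Y,W\subset G$ be nonempty, with $|Y+S|\leq K|Y|$ and $\eta:=|X|/|W|\leq1$. Then there is a regular $S'\leq S$ of rank at most $d+d'$ and radius $\gg\rho\epsilon\eta^{1/2}/(d^2d')$, where
\[ 1\leq d'\ll\epsilon^{-2}\log^2(2/\epsilon\eta)\log(2/\eta)\log(2K), \]
such that for every $t\in S'$,
\[ \|\mu_Y*\mu_X*1_W(\cdot+t)-\mu_Y*\mu_X*1_W\|_\infty\leq\epsilon. \]
\end{theorem}

From now on, every regular Bohr set named in a hypothesis is assumed to have at most $p/3$ elements. This will be automatic in Section \ref{sec:iter}.

\begin{corollary}[Almost-periodicity]\label{cor:ap}
Let $L\geq1$ and $0<\epsilon\leq1/2$. Let $B$ be regular, and let $X\subset B$ and $Y\subset B^-$ have densities at least $e^{-L}$. For every $W\subset G$ there is a regular $B'\leq B^-$, within cost $(L/\epsilon)^{O(1)}$ of $B$, such that
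\[ |\mu_X*\mu_Y*\mu_{B'}(W)-\mu_X*\mu_Y(W)|\leq\epsilon. \]
\end{corollary}

\begin{proof}
For any $B'\subset B^-$, both measures are supported on $\Omega=B+2B^-$, and $|\Omega|\leq2|B|$. Replace $W$ by $W\cap\Omega$. If this set has fewer than $|X|$ elements, bring its size up to $|X|$ by adding points outside $\Omega$; there are at least $p/3$ such points. Now $e^{-L}/2\leq|X|/|W|\leq1$. The set $S=(B^-)^-$ satisfies $|Y+S|\leq2e^L|Y|$. Apply Theorem \ref{thm:ss} with $-W$ in place of $W$, evaluate at $0$, and average over $t\in S'$.
\end{proof}

\section{Sparse Translates Inside a Sumset}\label{sec:sparse}

Suppose that $\mu_X*\mu_Y(W)\leq\gamma$. Corollary \ref{cor:ap} gives a translate of a Bohr set on which $W$ has density at most $2\gamma$, but at a cost polynomial in $1/\gamma$. In this section we make the cost polynomial in $\log(1/\gamma)$.

\begin{definition}[Spread sets]
Let $B$ be regular and let $A\subset B$ have density $\alpha$. We say that $A$ is \emph{$Q$-spread} in $B$ if $A$ has density at most $1.1\alpha$ on every translate of every regular $S\leq B$ within cost $Q$ of $B$.
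\end{definition}

The next lemma is due in essence to Kelley and Meka \cite{km}, and to Bloom and Sisask \cite{bs} for Bohr sets. We include a proof of the exact form that we need.

\begin{lemma}[Convolutions of spread sets]\label{lem:km}
There is an absolute constant $C_0$ with the following property. Let $L\geq2$, let $B$ be regular, and put
\[ B'=B[e^{-L}/1000],\qquad B''=(B')^-,\qquad\lambda=\mu_{B'}*\mu_{B''}*\mu_{B'}*\mu_{B''}. \]
Let $A_1,A_2\subset B$ be $L^{C_0}$-spread, with densities $\alpha_1,\alpha_2\geq e^{-L}$. Then
\[ 1_{A_1}*1_{A_2}(x)\geq\tfrac25\alpha_1\alpha_2|B| \]
for all $x$ outside a set of $\lambda$-measure at most $e^{-L}$.
\end{lemma}

\begin{proof}
All $L^q$-norms are taken with respect to $\lambda$. Let $q$ be an even integer with $2L\leq q\leq2L+2$. Put $g_i=1_{A_i}/\alpha_i$ and $f_i=g_i-1_B$, and write $\tilde f(x)=f(-x)$. Define
\[ \Phi=f_1*f_2/|B|,\qquad\Phi_i=f_i*\tilde f_i/|B|,\qquad H_i=g_i*\tilde g_i/|B|. \]
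By \eqref{reg}, the functions $g_i*1_B/|B|$, $\tilde g_i*1_B/|B|$ and $1_B*1_B/|B|$ take values in $[0.999,1]$ on the support of $\lambda$. On that support we therefore have
\begin{equation}\label{balance}
\big|g_1*g_2/|B|-1-\Phi\big|\leq0.002,\qquad|H_i-1-\Phi_i|\leq0.002.
\end{equation}

With $\hat f(\chi)=\sum_xf(x)\overline{\chi(x)}$, Fourier inversion gives, for any function $\Psi$ and any $j\geq1$,
\[ \E_\lambda\Psi^j=p^{-j}\sum_{\chi_1,\dots,\chi_j}\hat\Psi(\chi_1)\cdots\hat\Psi(\chi_j)\,\hat\lambda(\chi_1\cdots\chi_j). \]
Bohr sets are symmetric, so $\hat\lambda\geq0$. Also $\hat\Phi_i\geq0$ and $|\hat\Phi|^2=\hat\Phi_1\hat\Phi_2$. It follows that $\E_\lambda\Phi_i^j\geq0$ for all $j$, and, by Cauchy--Schwarz, that $\|\Phi\|_q^2\leq\|\Phi_1\|_q\|\Phi_2\|_q$. We claim that
\begin{equation}\label{claim}
\|\Phi_i\|_q\leq1/4\qquad(i=1,2).
\end{equation}
Granting this, $|\Phi|\leq1/2$ outside a set of measure $2^{-q}\leq e^{-L}$, and the lemma follows from \eqref{balance}.

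Suppose that \eqref{claim} fails for some $i$, and put $\ell=100q$. Every moment of $\Phi_i$ is nonnegative, and the $j$th is at least $4^{-j}$ for even $j\geq q$. Hence
\[ \E_\lambda(1+\Phi_i)^\ell\geq\sum_{\substack{j\geq q\\ j\text{ even}}}\binom{\ell}{j}4^{-j}\geq\frac12\Big(\frac54\Big)^\ell-10^q\Big(\frac{41}{40}\Big)^\ell\geq\Big(\frac65\Big)^\ell. \]
So $\|H_i\|_\ell\geq1.19$. Since $\lambda$ is an average of translates of $\mu_{B'}*\mu_{B''}$, there is $x_0\in G$ with
\[ \E_{x\in B',\,y\in B''}H_i(x_0+x+y)^\ell\geq1.19^\ell. \]

Choose $\omega_1,\dots,\omega_\ell$ independently and uniformly from $\Omega=B+B''$, and set
\begin{align*}
X&=\{x\in B':\omega_j+x_0+x\in A_i\text{ for all }j\},\\
Y&=\{y\in B'':\omega_j-y\in A_i\text{ for all }j\}.
\end{align*}
A given pair $(x,y)\in B'\times B''$ lies in $X\times Y$ with probability $(\tau H_i(x_0+x+y))^\ell$, where $\tau=\alpha_i^2|B|/|\Omega|\geq\alpha_i^2/2$. Let $W=\{s:H_i(x_0+s)\geq1.15\}$. Let $Z$ be the proportion of pairs in $B'\times B''$ that lie in $X\times Y$, and $Z'$ the proportion that lie in $X\times Y$ and have sum outside $W$. Then
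\[ \E(Z-100Z')\geq\tau^\ell(1.19^\ell-100\cdot1.15^\ell)\geq\tau^\ell. \]
Fix an outcome with $Z-100Z'\geq\tau^\ell$. The sets $X$ and $Y$ have densities at least $\tau^\ell\geq e^{-O(L^2)}$, and $\mu_X*\mu_Y(W)\geq0.99$.

By Corollary \ref{cor:ap} there is a regular $S\leq B''$, within cost $L^{O(1)}$ of $B$, such that $W$ has density at least $0.98$ on a translate of $S$. As $H_i\geq0$, there is $t\in G$ with
\[ 1.15\cdot0.98\leq\E_{s\in t+S}H_i(s)=\E_{\omega\in A_i}\frac{\mu_{\omega+t+S}(A_i)}{\alpha_i}. \]
If $C_0$ is large enough, spreadness bounds the right side by $1.1$. This contradiction proves \eqref{claim}.
\end{proof}

To apply the lemma to arbitrary dense sets we pass to two pieces that are spread in the same Bohr set. A more elaborate decomposition of this kind appears in work of Jaber, Liu, Lovett, Ostuni and Sawhney \cite{jllos}.

\begin{proposition}[Sparse on a sumset implies sparse on a translate]\label{prop:sparse}
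Let $L\geq2$ and $\gamma\geq e^{-L}$. Let $B$ be regular, and let $X\subset B$ and $Y\subset B^-$ have densities at least $e^{-L}$. Suppose that $\mu_X*\mu_Y(W)\leq\gamma$. Then there is a regular $B'\leq B$, within cost $L^{O(1)}$ of $B$, such that $W$ has density at most $25\gamma$ on some translate of $B'$ contained in $6B$.
\end{proposition}

\begin{proof}
Put $L'=L+3$ and $Q=(L')^{C_0}$. Let $Q^*=C_1LQ$, where $C_1$ is a sufficiently large absolute constant.

\emph{Step 1: a piece of $X$.} The set $X_0=\{x\in X:\mu_Y(W-x)\leq2\gamma\}$ contains at least half of $X$. By Lemma \ref{lem:local} it has density at least $e^{-L}/4$ on a translate of $U=B^-$. Whenever this density can be increased by a factor exceeding $1.01$ by moving to a translate of a regular $U'\leq U$ within cost $Q^*$ of $U$, make that move. After $O(L)$ moves we reach a regular $U\leq B^-$ and a set $X_1=X_0\cap(s+U)$, of density $\xi\geq e^{-L}/4$ on $s+U$, such that
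\begin{equation}\label{cap}
\mu_{t+S}(X_1)\leq1.01\xi
\end{equation}
for all $t\in G$ and all regular $S\leq U$ within cost $Q^*$ of $U$. Since $X_1\subset X_0$, we have $\mu_{X_1}*\mu_Y(W)\leq2\gamma$.

\emph{Step 2: a piece of $Y$.} The set $Y_0=\{y\in Y:\mu_{X_1}(W-y)\leq4\gamma\}$ contains at least half of $Y$. Since $U[\xi/1000]\subset(B^-)^-$, it has density at least $e^{-L}/4$ on a translate of $U[\xi/1000]$. Repeat the procedure of Step 1 with factor $1.1$ and cost $Q$. We obtain a regular $V\leq U[\xi/1000]$ and a set $Y_1=Y_0\cap(s'+V)$ such that $A_2=Y_1-s'$ is $Q$-spread in $V$, with density $\alpha_2\geq e^{-L}/4$. Moreover
\begin{equation}\label{small}
\mu_{X_1}*\mu_{Y_1}(W)\leq4\gamma.
\end{equation}
The set $V$ is within cost $O(LQ)$ of $U$, with an implied constant that does not depend on $C_1$. We may therefore assume that this cost is at most $Q^*-Q$.

\emph{Step 3: restricting $X_1$ to a translate of $V$.} For $t\in s+U$ let $\xi(t)=\mu_{t+V}(X_1)$. We have $\xi(t)\leq1.01\xi$ by \eqref{cap}, and the mean of $\xi(t)$ is at least $0.999\xi$ by \eqref{reg}. Markov's inequality, applied to $1.01\xi-\xi(t)$, shows that $\xi(t)\geq0.95\xi$ for at least three quarters of these $t$.

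Let $V''$ and $\lambda$ be the Bohr set and the measure that Lemma \ref{lem:km} associates with $V$ and $L'$. Put
\[ \phi(t)=\sum_x\lambda(x)\,1_W(t+s'+x)\,\mu_{X_1}*\mu_{Y_1}(t+s'+x). \]
By \eqref{small}, $\sum_{t\in G}\phi(t)\leq4\gamma$. So $\phi(t)\leq8\gamma/|U|$ for at least half of the $t\in s+U$. Fix a $t$ with both properties, and let $A_1=(X_1-t)\cap V$. This set has density $\alpha_1\geq0.95\xi\geq e^{-L'}$, and it is $Q$-spread in $V$ by \eqref{cap}. Lemma \ref{lem:km} now gives
\[ \mu_{X_1}*\mu_{Y_1}(t+s'+x)\geq\frac{1_{A_1}*1_{A_2}(x)}{\xi|U|\cdot\alpha_2|V|}\geq\frac{0.38}{|U|} \]
for $x$ outside a set of $\lambda$-measure at most $\gamma$. Consequently
\[ \lambda(W-t-s')\leq8\gamma/0.38+\gamma\leq25\gamma. \]

The measure $\lambda$ is an average of uniform measures on translates of $V''$ contained in $V$. So $W$ has density at most $25\gamma$ on a translate of $B'=V''$ contained in $t+s'+V$. Finally $s,s'\in2B$ and $t\in3B$, so $t+s'+V\subset6B$. The total cost is $O(LQ^*)=L^{O(1)}$.
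\end{proof}

\section{Two Local Dichotomies}\label{sec:dich}

Fix $M$ as in Theorem \ref{thm:size}, together with $I_i,v^i,u^a,w^a$ and $D$. Assume that $p>h$, so that these vectors can be reduced modulo $p$. Call $A\subset G$ \emph{solution-free} if no $z\in A^n$ with distinct nonzero entries satisfies $Mz=0$ in $G$.

Let $0<\kappa\leq1/2$ be a parameter. For a regular Bohr set $B$ of rank $d$, define its \emph{core} and its \emph{interior} by
\[ B^\flat=D\cdot B[\kappa/(10nh)],\qquad B^\circ=B_{1-\kappa/(100d)}. \]
Multiplication by $D$ is an automorphism of $G$, so it preserves rank, radius and regularity. Thus $B^\flat$ is a regular Bohr set within cost $O(\log(nh/\kappa))$ of $B$. If $c$ is an entry of one of the vectors $v^i,u^a,w^a$, then $c\cdot B^\flat\subset B_{\kappa/(1000nd)}$. This includes $c=1$, so $B^\flat\subset B$. For any such entries $c_1,\dots,c_j$ with $j\leq10n$ we get
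\begin{equation}\label{core}
B^\circ+c_1\cdot B^\flat+\dots+c_j\cdot B^\flat\subset B.
\end{equation}
By regularity, $|B^\circ|\geq(1-\kappa)|B|$.

\begin{definition}[Frames]
A \emph{cell} is a translate of a regular Bohr set. A \emph{frame} consists of cells $P_i=t_i+B_i$ ($1\leq i\leq m$) and a regular Bohr set $E$, such that $P_j\subset B_i^\flat$ whenever $i<j$, and $E\subset B_i^\flat$ for all $i$.
\end{definition}

Given a frame, choose $x_i\in t_i+B_i^\circ$, $y_a\in E$ and $y_a'\in E^-$ independently and uniformly, and set
\[ z=\sum_{i=1}^mx_iv^i+\sum_{a=1}^n(y_au^a+y_a'w^a)\in G^n. \]
Then $Mz=0$. The device of giving the two directions in \eqref{complexity} Bohr sets of different widths follows Shao \cite{shao}.

\begin{lemma}[The random solution]\label{lem:random}
Let $a\in I_i$ and $A\subset G$.
\begin{enumerate}
\item We have $\mu_{P_i}(A)-\kappa\leq\Pr(z_a\in A)\leq2\mu_{P_i}(A)$.
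\item Fix all the variables except $y_a$ and $y_a'$. Then $z_a=t+y_a+y_a'$ for some $t$ with $t+6E\subset P_i$. The event that $z_b\in A$ for all $b<a$ takes the form $(y_a,y_a')\in X\times Y$, with $X\subset E$ and $Y\subset E^-$.
\item If $A$ is solution-free, then $\Pr(z\in A^n)\leq n^2/|E^-|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{columns},
\[ z_a=x_i+\sum_{j>i}v^j_ax_j+\sum_{b=1}^n(u^b_ay_b+w^b_ay_b'). \]
There are at most $3n$ terms after $x_i$, and each variable in them lies in $B_i^\flat$. So \eqref{core} shows that $z_a+6E\subset P_i$ for every choice of the variables. Conditionally on all variables other than $x_i$, the element $z_a$ is uniform on a subset of $P_i$ of size at least $(1-\kappa)|P_i|$. This gives (1).

In (2), $t$ is the value of $z_a$ at $y_a=y_a'=0$. By \eqref{complexity}, each $z_b$ with $b\neq a$ depends on at most one of $y_a,y_a'$, which gives the product structure. For the same reason, each of the events $z_a=0$ and $z_a=z_b$ has probability at most $1/|E^-|$. A union bound gives (3).
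\end{proof}

The first dichotomy says that either $A$ contains a solution, or $A$ can be added to a set $J$ that is already sparse.

\begin{proposition}[Eliminating a color]\label{prop:elim}
Let $0<\epsilon\leq1/10$, and consider a frame with $\kappa=1/2$ and $|E^-|>n^2\epsilon^{-n}$. Let $A$ be solution-free, and let $J\subset G$ have density at most $\epsilon^n/2$ on each $P_i$. Then some $P_i$ contains a cell $t'+B'$ on which $A\cup J$ has density at most $100\epsilon$. Here $B'\leq E$ is within cost $(n\log(1/\epsilon))^{O(1)}$ of $E$.
\end{proposition}

\begin{proof}
Let $\pi_a=\Pr(z_1,\dots,z_a\in A)$, with $\pi_0=1$. By Lemma \ref{lem:random}(3), $\pi_n<\epsilon^n$. Let $a$ be the least index with $\pi_a<\epsilon^a$. Then $\pi_{a-1}\geq\epsilon^{n-1}$ and $\pi_a\leq\epsilon\pi_{a-1}$. By Lemma \ref{lem:random}(1), $\Pr(z_a\in J)\leq\epsilon^n\leq\epsilon\pi_{a-1}$. Writing $\mathcal E$ for the event $z_1,\dots,z_{a-1}\in A$, we conclude that
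\[ \Pr(\mathcal E\text{ and }z_a\in A\cup J)\leq2\epsilon\pi_{a-1}. \]
Condition on all variables except $y_a,y_a'$. Let $Z$ be the conditional probability of $\mathcal E$, and $Z'$ that of the event in the last display. Then
\[ \E\big(Z-Z'/(4\epsilon)\big)\geq\pi_{a-1}/2\geq\epsilon^n. \]
Fix the other variables so that $Z-Z'/(4\epsilon)\geq\epsilon^n$, and take $t,X,Y$ from Lemma \ref{lem:random}(2). The sets $X$ and $Y$ have densities at least $\epsilon^n$, and
\[ \mu_X*\mu_Y\big((A\cup J)-t\big)=Z'/Z\leq4\epsilon. \]
Apply Proposition \ref{prop:sparse} with $B=E$, $L=n\log(1/\epsilon)$ and $\gamma=4\epsilon$. After translation by $t$, the resulting cell lies in $t+6E\subset P_i$, where $a\in I_i$.
\end{proof}

The second dichotomy is of the familiar kind.

\begin{proposition}[Density increment]\label{prop:incr}
Let $0<\beta\leq1/2$ and $\theta=\beta^n/(16n)$. Consider a frame with $\kappa=\theta$ and $|E^-|\geq2n^2\beta^{-n}$. Let $A$ be solution-free, with density $\beta_i\geq\beta$ on $P_i$ for each $i$. Then some $P_i$ contains a cell $t'+B'$ on which $A$ has density at least $\beta_i+\theta$. Here $B'\leq E$ is within cost $\theta^{-O(1)}$ of $E$.
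\end{proposition}

\begin{proof}
Put $f_a=1_A(z_a)$, and put $\sigma_a=\beta_i$ for $a\in I_i$. By Lemma \ref{lem:random}(3),
\[ \E f_1\cdots f_n-\sigma_1\cdots\sigma_n\leq-\beta^n/2=-8n\theta. \]
The left side equals $\sum_a\sigma_{a+1}\cdots\sigma_n\,\E f_1\cdots f_{a-1}(f_a-\sigma_a)$. Hence $\E f_1\cdots f_{a-1}(f_a-\sigma_a)\leq-8\theta$ for some $a$; say $a\in I_i$. On the other hand $\E(f_a-\sigma_a)\geq-\theta$ by Lemma \ref{lem:random}(1). Subtracting,
\[ \E(1-f_1\cdots f_{a-1})(f_a-\beta_i)\geq7\theta. \]

Fix all variables except $y_a,y_a'$ so that this inequality persists, and take $t,X,Y$ from Lemma \ref{lem:random}(2). The complement of $X\times Y$ in $E\times E^-$ is a disjoint union of two product sets. One of them, say $X'\times Y'$, satisfies
\[ \E_{y\in E,\,y'\in E^-}1_{X'}(y)1_{Y'}(y')\big(1_A(t+y+y')-\beta_i\big)\geq3\theta. \]
So $X'$ and $Y'$ have densities at least $3\theta$, and $\mu_{X'}*\mu_{Y'}(A-t)\geq\beta_i+3\theta$. Apply Corollary \ref{cor:ap} with $\epsilon=\theta$ and average. We find $y\in X'$ and $y'\in Y'$ such that $A$ has density at least $\beta_i+\theta$ on the cell $t+y+y'+B'\subset t+3E\subset P_i$.
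\end{proof}

\section{Iterating the Dichotomies}\label{sec:iter}

Both proofs start in the same way. Suppose that $[N]=A_1\cup\dots\cup A_r$ is a coloring with no monochromatic solution to $Mz=0$ in distinct integers. Choose a prime $p$ with $3hN<p\leq6hN$, and regard $\{-N,\dots,N\}$ as a subset of $G$. Put $A_{r+j}=-A_j$ for $j\in[r]$, and then add $0$ to $A_1$. The sets $A_1,\dots,A_{2r}$ cover $\{-N,\dots,N\}$. Each is solution-free, because $hN<p$ forces a solution modulo $p$ in this interval to be a solution in $\Z$.

Let $B^0$ be a regular Bohr set with the single frequency $x\mapsto e^{2\pi ix/p}$ and radius between $2N/p$ and $4N/p$. Then $B^0\subset\{-N,\dots,N\}$, so $|B^0|\leq p/3$, and its radius is at least $1/(3h)$. All the regular Bohr sets used below are subsets of $B^0$. By Lemma \ref{lem:bohr}, every $B$ within cost $T\geq1$ of $B^0$ satisfies
\begin{equation}\label{size}
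|B|\geq N\exp(-O(T^3\log h)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:size}]
Take $\kappa=1/2$. For $0\leq s\leq2r$ put
\[ J_s=A_1\cup\dots\cup A_s,\qquad\epsilon_s=200^{-(n+1)^{2r-s}}. \]
Since $\epsilon_{s-1}=\epsilon_s^{n+1}$, we have $100\epsilon_{s-1}\leq\epsilon_s^n/2$. Choose $Q=(n\log h)^{O(r)}$ that bounds the cost of passing from a regular $B$ to $B^\flat$ or to $B^-$, and also the cost in Proposition \ref{prop:elim} for each $\epsilon=\epsilon_s$. Define
\[ T_0=0,\qquad T_s=m(T_{s-1}+Q)+Q,\qquad T=T_{2r}. \]
As $m\leq n$, we have $T\leq(n+2)^{2r}Q$. Suppose that $N\geq\exp((n\log h)^{Cr})$ with $C$ large. By \eqref{size}, every Bohr set within cost $T$ of $B^0$ then has more than $n^2\epsilon_1^{-n}$ elements. We prove the following statement by induction on $s$.

\smallskip
\emph{Let $B\subset B^0$ be regular and within cost $T-T_s$ of $B^0$. Then there is a cell $t+B'\subset B$, with $B'\subset B$ and $B'$ within cost $T_s$ of $B$, on which $J_s$ has density at most $100\epsilon_s$.}
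\smallskip

For $s=0$ take $B$ itself. Now let $s\geq1$. Apply the statement for $s-1$ to $B$ to get a cell $P_1=t_1+B_1$. Having found $P_i=t_i+B_i$ with $i<m$, apply it to $B_i^\flat$ to get $P_{i+1}=t_{i+1}+B_{i+1}$. This is allowed because $B_i^\flat$ is within cost
\[ T-T_s+i(T_{s-1}+Q)\leq T-T_{s-1} \]
of $B^0$. Finally put $E=B_m^\flat$. We have
\[ B\supset B_1\supset B_1^\flat\supset B_2\supset\dots\supset B_m^\flat=E,\qquad P_1\subset B,\qquad P_{i+1}\subset B_i^\flat. \]
So $P_1,\dots,P_m,E$ form a frame contained in $B$. The set $J_{s-1}$ has density at most $\epsilon_s^n/2$ on each $P_i$. The set $E^-$ is within cost $T$ of $B^0$, so $|E^-|>n^2\epsilon_s^{-n}$. Proposition \ref{prop:elim}, with $A=A_s$, $J=J_{s-1}$ and $\epsilon=\epsilon_s$, now gives the required cell. Its Bohr set is within cost $m(T_{s-1}+Q)+Q=T_s$ of $B$. This completes the induction.

Taking $s=2r$ and $B=B^0$, we get a cell in $B^0$ on which $J_{2r}$ has density at most $1/2$. This is impossible, since $J_{2r}\supset B^0$.
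\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:colors}]
Take $\beta=1/(2r)$ and $\kappa=\theta=\beta^n/(16n)$. We maintain a regular Bohr set $E\subset B^0$ and, for each color $c\in[2r]$, a list of at most $m$ cells. If the list for $c$ is $P_1,\dots,P_j$, with $P_i=t_i+B_i$, we require that:
\begin{enumerate}
\item (density) $A_c$ has density $\beta_i\geq\beta$ on each $P_i$;
\item (nesting) $P_{i'}\subset B_i^\flat$ for $i<i'\leq j$, and $E\subset B_i^\flat$ for $i\leq j$.
\end{enumerate}
Initially $E=B^0$ and all the lists are empty.

At each step choose a color $c$ such that $A_c$ has density at least $\beta$ on $E$. If its list has fewer than $m$ cells, append the cell $E$ and replace $E$ by $E^\flat$. Otherwise the list and $E$ form a frame. Provided that $|E^-|\geq2n^2\beta^{-n}$, Proposition \ref{prop:incr} gives a cell $t'+B'\subset P_i$ on which $A_c$ has density at least $\beta_i+\theta$. Replace $P_i$ by this cell, discard $P_{i+1},\dots,P_m$, and replace $E$ by $(B')^\flat$. In both cases $E$ is replaced by a subset of itself, and (1) and (2) continue to hold for every color.

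Assign to each list the vector
\[ (\lfloor\beta_1/\theta\rfloor,\dots,\lfloor\beta_j/\theta\rfloor,0,\dots,0)\in\Z^m. \]
Each step strictly increases the vector of the chosen color in lexicographic order, and leaves the other vectors unchanged. There are at most $(1+1/\theta)^m$ possible vectors, so the process stops after at most $2r(1+1/\theta)^m$ steps. Each step has cost at most $\theta^{-O(1)}\log h$. Since $1/\theta=r^{O(n)}$, the final set $E^-$ is within cost $r^{O(n^2)}\log h$ of $B^0$. But the process can stop only when $|E^-|<2n^2\beta^{-n}$. By \eqref{size}, this forces $N\leq\exp((r\log h)^{O(n^2)})$.
\end{proof}

\begin{remark}\label{rem:lower}
A standard coloring shows that the exponential in Theorem \ref{thm:colors} is necessary. Suppose that the entries of some row of $M$ have sum $\sigma\neq0$, and let $\ell$ be a prime not dividing $\sigma$. Color each positive integer below $\ell^j$ by the position and the value of its last nonzero digit in base $\ell$. This uses $j(\ell-1)$ colors. A monochromatic solution with last nonzero digit $b$ would give $\sigma b\equiv0\pmod\ell$, which is false. Hence $R_M(r)\geq\ell^{\lfloor r/(\ell-1)\rfloor}$.
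\end{remark}

\section{Proof of Corollary \ref{cor:pairs}}\label{sec:cor}

Let $M$ be the matrix of the system
\[ z_{ij}=z_i+z_j\qquad(1\leq i<j\leq k), \]
which has $n=k(k+1)/2$ variables. A vector in $\ker M$ is determined by its coordinates $(z_1,\dots,z_k)$, and these may be chosen freely. Let $e^i\in\ker M$ have $z_i=1$ and $z_j=0$ for $j\neq i$. Let $\bar e^i\in\ker M$ have $z_i=1$ and $z_j=-1$ for $j\neq i$.

For \eqref{columns}, let $I_i$ consist of the coordinates $z_i$ and $z_{ij}$ with $j>i$, and take $v^i=e^i$. For \eqref{complexity} at the coordinate $z_{ij}$, take the pair $e^i,e^j$, whose supports meet only in that coordinate. At the coordinate $z_i$, take the pair $e^i,\bar e^i$. The other coordinates in the support of $e^i$ are the sums involving $z_i$, and $\bar e^i$ vanishes on all of these.

These vectors have integer entries of absolute value at most $2$, and the rows of $M$ have $\ell^1$-norm $3$. So $M$ is partition regular, of complexity one and height at most $3$. Theorem \ref{thm:size} gives
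\[ F_2(k,r)\leq R_M(r)\leq\exp(k^{O(r)}). \]

For the lower bound, put $j=\lfloor r/2\rfloor$. Color the integer $3^\nu b$, where $3\nmid b$, by the pair $(\nu\bmod j,\ b\bmod3)$. This uses $2j\leq r$ colors. If two integers have the same color and the same exponent $\nu$, their sum has a different color. In a monochromatic configuration, the exponents of $x_1,\dots,x_k$ are therefore distinct and congruent modulo $j$. The largest is at least $(k-1)j$, and so $F_2(k,r)\geq3^{(k-1)j}$. \qed

\end{document}
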